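# A decomposition theorem for string backgrounds and for Hermitian manifolds with nonnegative Bismut–Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov and Papadopoulos proved vanishing theorems for compact Hermitian manifolds whose Bismut connection has restricted holonomy in SU(n). We strengthen them to a structure theorem that computes the cohomology. A compact pluriclosed manifold whose Bismut–Ricci form has nonnegative (1,1)-part is finitely covered by a Hermitian product Y × X, with Y simply connected, Kähler and Ricci-flat. On X, the holomorphic covariant tensors are generated by Levi-Civita parallel 1-forms, and H\*(X,𝒪) is the exterior algebra on the space of Bismut-parallel holomorphic vector fields.

## 1. Introduction

Let $(M,g,J)$ be a compact connected Hermitian manifold of complex dimension $n$, with fundamental form $\omega$ and Lee form $\theta$. Write $\nabla^g$, $D$, $\nabla$ for the Levi-Civita, Chern and Bismut connections, and $\rho$ for the Ricci form of $\nabla$.

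The metric is *pluriclosed* (or *strong*) if $\partial\bar\partial\omega=0$. It is *almost strong* if the $\omega$-trace of $\partial\bar\partial\omega$, a $(1,1)$-form, vanishes. A pluriclosed metric with $\rho=0$ is called *Bismut–Hermitian–Einstein* (BHE).

Let $S$ be the second Chern–Ricci tensor and $T$ the Chern torsion. Put
$$Q_{i\bar j}=\sum_{k,m}T^m_{ik}\overline{T^m_{jk}}\ \ge 0,\qquad \mathcal R=S-Q .$$
For almost strong metrics, $\mathcal R=\rho^{1,1}$.

### Previous results

Ivanov and Papadopoulos [IP, Theorems 4.1 and 4.3] proved that the plurigenera vanish if $\operatorname{tr}S>0$, and that holomorphic forms are Chern-parallel if $S\ge0$. They expressed both conditions through $\nabla$. In particular, the plurigenera vanish for non-Kähler almost strong metrics with $\rho=0$. For non-Kähler BHE metrics with constant dilaton, they used a theorem of Alexandrov and Ivanov [AI] to obtain [IP, Theorem 5.3]
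$$h^{p,0}\le\tbinom np,\qquad h^{0,q}\le\tbinom nq,\qquad h^{0,1}\ge1 .$$
The theorem of [AI] says that harmonic $(0,q)$-forms are $\nabla$-parallel if $g$ is pluriclosed, $\rho^{1,1}\ge0$ and $d^*\theta=0$.

The later results closest to ours are the following.

* Further vanishing criteria for plurigenera and holomorphic forms appear in [IP2, LY, Ye]. Yang [Ya] showed that the scalar criterion is optimal: a metric with $\operatorname{tr}S>0$ exists exactly when $K_M$ is not pseudoeffective.
* Garcia-Fernandez, Jordan and Streets [GJS] showed that compact BHE manifolds are gradient generalized Ricci solitons and satisfy slope inequalities. In the non-Kähler case they carry a nonzero $\nabla$-parallel holomorphic vector field [GJS, ABLS]. See [St] for topological restrictions.
* Product decompositions are known for Kähler metrics with $\mathrm{Ric}\ge0$ [Be, CDP] and for pluriclosed metrics with parallel Bismut torsion [BPT]. Compact BHE manifolds that are not locally products of Kähler and Bismut-flat ones were found recently [ALL]; see also [PR].

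### New results

For a Hermitian manifold $X$, let $\mathfrak t(X)$ be the space of holomorphic vector fields that are $\nabla$-parallel.

**Theorem A.** *Suppose $\mathcal R\ge0$; for example, $g$ is almost strong and $\rho^{1,1}\ge0$. Then $M$ has a finite unramified Galois cover that is a Hermitian product $Y\times X$, with $Y$ simply connected, Kähler and Ricci-flat (either factor may be a point), such that:*

1. *The universal cover $\tilde X$ is isometric to the product of $\mathbb R^k$ and a compact manifold. The group $\pi_1(M)$ is virtually abelian.*
2. *$H^0(X,(\Omega^1)^{\otimes m})=H^0(X,\Omega^1)^{\otimes m}$ for all $m$. The holomorphic 1-forms are the constant forms on a flat Kähler factor $\mathbb C^a$ of $\tilde X$.*
3. *If $g$ is almost strong, then $Z\mapsto[g(Z,\cdot)]$ is an isomorphism $\mathfrak t(X)\to H^1(X,\mathcal O)$. Thus $\mathbb C^r$, with $r=h^{0,1}(X)$, acts locally freely on $X$ by holomorphic isometries.*
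4. *If $g$ is pluriclosed, then the cup product $\Lambda^qH^1(X,\mathcal O)\to H^q(X,\mathcal O)$ is an isomorphism for every $q$.*

For pluriclosed metrics, the inequalities of [IP] are therefore replaced by exact formulas on $Y\times X$:
$$\sum_p h^{p,0}s^p=(1+s)^a\sum_p h^{p,0}(Y)s^p,\qquad \sum_q h^{0,q}s^q=(1+s)^r\sum_q h^{0,q}(Y)s^q .$$
No hypothesis on the dilaton is needed, and $\rho=0$ is weakened to $\rho^{1,1}\ge0$.

Let $\mathcal K\subset TM$ be the tangent bundle of the maximal Ricci-flat Kähler factor of $\tilde M$ (see §2). Degrees are taken with respect to the Gauduchon metric conformal to $g$.

**Theorem B.** *Suppose $S\ge\kappa Q$ for some $\kappa>0$. Let $L$ be a holomorphic line bundle with $\deg L\ge0$, for example a pseudoeffective one. Then every holomorphic map $L\to(\Omega^1)^{\otimes m}$ takes values in $((\mathcal K^{1,0})^*)^{\otimes m}$. Every holomorphic covariant tensor is Levi-Civita parallel.*

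The condition $\kappa>0$ is sharp: the Iwasawa manifold has $S=0$ and a non-closed holomorphic 1-form. Taking $L=K_M$ shows that $K_M$ is pseudoeffective only if $g$ is Kähler and Ricci-flat. This contains the vanishing of plurigenera for almost strong metrics with $\rho=0$.

**Corollary C.** *(a) If $S\ge\kappa Q$ with $\kappa>0$, and $\mathcal K=0$, then every projective manifold meromorphically dominated by $M$ is rationally connected.*

*(b) If $g$ is pluriclosed, $\rho^{1,1}\ge0$, and $\rho^{1,1}>0$ at one point, then $h^{0,q}(M)=0$ for $q>0$ and $M$ is simply connected.*

**Corollary D.** *Let $g$ be almost strong and not Kähler, with $\rho=0$.*

*(a) $h^{0,1}(M)>h^{1,0}(M)$.*

*(b) If $g$ is pluriclosed, then $H^1(M,K_M)=0$ unless $\tilde M$ is isometric to $S^3\times\mathbb R^k\times Y$, with $S^3$ round.*

*(c) If $g$ is pluriclosed, $n=3$, and $\tilde M$ is not isometric to $S^3\times\mathbb R^3$, then*
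$$h^{0,0}=h^{0,1}=h^{3,2}=h^{3,3}=1,\qquad h^{1,1}=h^{1,2}=h^{2,1}=h^{2,2},$$
*and all other Hodge numbers vanish.*

For BHE metrics, A(1) already follows from the soliton equation and Lichnerowicz's weighted splitting theorem [Li]. To my knowledge, A(2)–(4), Theorem B and D(b)–(c) are new even for BHE metrics. I prove A(4) only for pluriclosed metrics, not for all almost strong ones.

## 2. Notation and standard identities

Extend $g$ complex-bilinearly and put $\langle Z,Z'\rangle=g(Z,\overline{Z'})$. We use local unitary frames $e_i$ of $T^{1,0}$ and sum over repeated indices. A tensor $\Theta_{i\bar j}$ is identified with the endomorphism $e_i\mapsto\Theta_{i\bar j}e_j$. Write
$$T(e_i,e_j)=T^k_{ij}e_k,\qquad A_Z=T(Z,\cdot),\qquad A_i=A_{e_i},\qquad t_i=\operatorname{tr}A_i .$$
Then $\theta=t+\bar t$. We have $\nabla=\nabla^g+\frac12H$, where $H$ is a real 3-form of type $(2,1)+(1,2)$. On $T^{1,0}$,
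$$\nabla_i=D_i-A_i,\qquad \nabla_{\bar i}=D_{\bar i}+A_i^*,\qquad H(e_i,e_j,\bar e_k)=-T^k_{ij}.\tag{2.1}$$
In particular, a $\nabla$-parallel field $Z$ is holomorphic if and only if it is orthogonal to the image of $T$.

Let $R_{i\bar jk\bar l}=\langle R^D(e_i,\bar e_j)e_k,e_l\rangle$, and put
$$S_{k\bar l}=R_{i\bar ik\bar l},\quad \sigma_{i\bar j}=R_{i\bar jk\bar k},\quad C_{i\bar l}=R_{i\bar jj\bar l},\quad Q=A_m^*A_m,\quad Q'=A_mA_m^* .$$
The first Bianchi identity and its traces are
$$D_{\bar j}T^l_{ik}=R_{k\bar ji\bar l}-R_{i\bar jk\bar l},\qquad D_{\bar i}A_i=C-S,\qquad D_i\bar t_j=(C-\sigma)_{i\bar j}.\tag{2.2}$$
On $\det T^{1,0}$ we have $\nabla=D+\bar t-t$. Regarding $\rho^{1,1}$ as a Hermitian tensor, we obtain
$$\rho^{1,1}=C+C^*-\sigma,\qquad \rho^{2,0}=0\iff\partial t=0.\tag{2.3}$$
Up to a constant factor, the components of $\partial\bar\partial\omega$ are
$$B_{ik\bar j\bar l}=T^m_{ik}\overline{T^m_{jl}}+D_{\bar j}T^l_{ik}-D_{\bar l}T^j_{ik}.\tag{2.4}$$
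By (2.2), $B_{ik\bar j\bar k}=(\rho^{1,1}-\mathcal R)_{i\bar j}$. Hence
$$g\text{ is almost strong}\iff \mathcal R=C+C^*-\sigma.\tag{2.5}$$
By [IP, Propositions 3.1 and 3.3], on every Hermitian manifold the $J$-invariant real symmetric tensor corresponding to $\mathcal R$ is
$$\mathcal R=\mathrm{Ric}^g-\tfrac14H^2+\tfrac12\mathcal L_{\theta^\sharp}g,\tag{2.6}$$
where $H^2(x,x)=|\iota_xH|^2$ in the tensor norm.

**The Gauduchon measure.** By [Ga] there is a real function $f$, unique up to a constant, with $\partial\bar\partial(e^{-f}\omega^{n-1})=0$. Put $d\mu=e^{-f}dV_g$ and $\Delta u=u_{i\bar i}$. The image of $\Delta$ consists exactly of the functions of $\mu$-mean zero.

Put $v=t-\partial f$ and $V=\bar v_ie_i$. The $\mu$-divergence of $(1,0)$-fields satisfies
$$\operatorname{div}Z=D_iZ^i+v_iZ^i,\qquad \operatorname{div}V=D_i\bar v_i+|v|^2=0.\tag{2.7}$$
The second formula follows by integrating $\int\Delta u\,d\mu=0$ by parts twice.

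**Kähler factors.** Let $\mathcal V\subset T\tilde M$ be a $J$-invariant $\nabla$-parallel subbundle with $\iota_wH=0$ for all $w\in\mathcal V$. By (2.1), the three connections agree on $\mathcal V$. Moreover $\nabla^g_wJ=0$ and $(\nabla^gJ)w=0$ for $w\in\mathcal V$. By de Rham's theorem, $\mathcal V$ is tangent to a Kähler factor in a Hermitian product decomposition of $\tilde M$.

Let $\mathcal K$ be the sum of all such $\mathcal V$ whose factor is Ricci-flat. It is again such a bundle, and it descends to $M$. Its factor is $\mathbb C^a\times Y$, where $Y$ has no nonzero parallel vector field. We write $\tilde M=Y\times\tilde X$, so that $\mathbb C^a$ is the maximal Ricci-flat Kähler factor of $\tilde X$.

Finally, an endomorphism $\Theta$ acts on covariant tensors by
$$(\hat\Theta s)(Z_1,\dots,Z_m)=\sum_b s(Z_1,\dots,\Theta Z_b,\dots,Z_m).$$
Then $(\hat\Theta)^*=\widehat{\Theta^*}$ and $[\hat\Theta_1,\hat\Theta_2]=\widehat{[\Theta_2,\Theta_1]}$.

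## 3. Proof of Theorem B

The first step is the classical Bochner argument, as in [IP, CDP]. The second applies it to a component of the torsion.

Give $L$ a Hermitian metric of constant mean curvature $c\ge0$. A holomorphic section $s$ of $(\Omega^1)^{\otimes m}\otimes L^{-1}$ satisfies
$$\Delta|s|^2=|Ds|^2+\langle\hat Ss,s\rangle+c|s|^2 .$$
Integration gives $Ds=0$ and $\langle\hat Ss,s\rangle=0$.

Let $F\subset T^{1,0}$ consist of the vectors whose contraction with $s$ in each slot is zero, and put $E=F^\perp$. Both subbundles are $D$-parallel, hence holomorphic. Diagonalizing $S\ge0$ shows that $\operatorname{im}S\subset F$, so $E\subset\ker S$. Since $S\ge\kappa Q$,
$$T(Z,\cdot)=0\quad\text{for all }Z\in\ker S.\tag{3.1}$$
In particular $T(E,\cdot)=0$, so $\Phi=\mathrm{pr}_E\circ T$ is a section of $\Lambda^2F^*\otimes E$.

For $Z,Z'\in F$, (2.2) gives
$$(D_{\bar j}\Phi)(Z,Z')=\mathrm{pr}_E\big(R^D(Z',\bar e_j)Z-R^D(Z,\bar e_j)Z'\big)=0,$$
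because the curvature preserves $F$. Thus $\Phi$ is holomorphic. The mean curvature of $E$ is $S|_E=0$, so
$$\Delta|\Phi|^2=|D\Phi|^2+\langle\hat S\Phi,\Phi\rangle .$$
As before, integration gives $\Phi(Z,\cdot)=0$ for $Z\in\operatorname{im}S$. By (3.1) the same holds for $Z\in\ker S$. Hence $\Phi=0$.

So $A_i$ and $A_i^*$ both vanish on $E$. By (2.1), the real bundle underlying $E$ is $\nabla$-parallel and annihilates $H$. It is therefore tangent to a Kähler factor, whose Ricci tensor is $S|_E=0$. Thus $E\subset\mathcal K^{1,0}$. For trivial $L$, the tensor $s$ is Levi-Civita parallel, because $D=\nabla^g$ on $\mathcal K$. ∎

## 4. The finite cover

The vector field in (2.6) need not be a gradient. We therefore need the following extension of the theorems of Cheeger–Gromoll [CG] and Lichnerowicz [Li]. Its proof uses the Bakry–Émery gradient estimate in a way suggested by Ollivier's Bonnet–Myers argument [Ol].

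**Lemma 4.1.** *Let $M$ be a compact Riemannian manifold, and let $U$ be a vector field with $\mathrm{Ric}_U:=\mathrm{Ric}+\frac12\mathcal L_Ug\ge0$. Then the de Rham decomposition of $\tilde M$ has the form $\mathbb R^k\times N$ with $N$ compact, and $\mathrm{Ric}_U$ vanishes on $\mathbb R^k$.*

*Proof.* In this proof $\nabla$ is the Levi-Civita connection. Write $\tilde M=\mathbb R^k\times N$, where $N$ has no nonzero parallel vector field. Deck transformations preserve this splitting.

The trace of $\mathrm{Ric}_U$ over $\mathbb R^k$ is the divergence of the $\mathbb R^k$-component of $U$. It is nonnegative and has integral zero on $M$. Hence $\mathrm{Ric}_U(e,\cdot)=0$ for each parallel field $e$.

With $h=g(U,e)$, this says $\nabla_eU=-\nabla h$ and $e(h)=0$. Therefore $\nabla_e\nabla_eU=-\nabla(e(h))=0$. Since $U$ is bounded, $\nabla_eU=0$. So the $N$-component of $U$ is a vector field on $N$, which we again call $U$. It satisfies $\mathrm{Ric}_U\ge0$, and it is invariant under a cocompact group of isometries of $N$.

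On $N$ put $\Delta_U=\Delta_g-U$. Bochner's formula gives
$$\tfrac12\Delta_U|\nabla u|^2\ge|\nabla^2u|^2+g(\nabla\Delta_Uu,\nabla u).\tag{4.1}$$

Suppose that $N$ is noncompact, and fix $o\in N$. Since $N$ has bounded geometry, a uniform partition of unity gives a smooth function $\psi$ such that $\psi-d(o,\cdot)$ and all derivatives of $\psi$ of positive order are bounded. Put $c_1=\sup|\nabla\psi|$ and $c_2=\sup|\Delta_U\psi|$.

For $\varepsilon>0$, Dirichlet problems on an exhaustion, together with the maximum principle, give a solution of
$$(\varepsilon-\Delta_U)w_\varepsilon=\Delta_U\psi,\qquad |w_\varepsilon|\le c_2/\varepsilon .$$
Its derivatives are bounded, by interior estimates. Put $u_\varepsilon=\psi+w_\varepsilon$ and $s_\varepsilon=\sup|\nabla u_\varepsilon|$. Then $\Delta_Uu_\varepsilon=\varepsilon w_\varepsilon$. Also $s_\varepsilon\ge1$, because $u_\varepsilon-d(o,\cdot)$ is bounded and $d(o,\cdot)$ is not. By (4.1),
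$$\tfrac12\Delta_U|\nabla u_\varepsilon|^2\ge\varepsilon\big(|\nabla u_\varepsilon|^2-c_1|\nabla u_\varepsilon|\big).$$
Omori's maximum principle [Om] gives a sequence along which $|\nabla u_\varepsilon|\to s_\varepsilon$ and the left side has nonpositive upper limit. Thus $s_\varepsilon\le c_1$. Consequently
$$|\Delta_Uu_\varepsilon|\le c_2,\qquad|\nabla\Delta_Uu_\varepsilon|\le2c_1\varepsilon .$$

Choose points where $|\nabla u_\varepsilon|>s_\varepsilon-\varepsilon$. Move them into a fixed compact set by isometries preserving $U$, and normalize the translated functions to vanish at $o$. By Schauder estimates, a subsequence with $\varepsilon\to0$ converges in $C^2_{\rm loc}$ to a function $u$. Here $\Delta_Uu$ is constant, so $u$ is smooth, and $|\nabla u|$ attains its supremum, which is at least $1$.

By (4.1) and the strong maximum principle, $\nabla^2u=0$. So $\nabla u$ is a nonzero parallel field on $N$, a contradiction. ∎

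**Proof of A(1) and A(2).** By (2.6), the lemma applies with $U=\theta^\sharp$. Thus $\tilde M=\mathbb R^k\times N$ with $N$ compact. The manifold $Y$ is a factor of $N$, so it is compact.

For a parallel field $e$ on $\mathbb R^k$, the lemma and (2.6) give
$$0\le\mathcal R(e,e)=-\tfrac14|\iota_eH|^2.\tag{4.2}$$
So $\iota_eH=0$, and $\mathcal L_eJ=\nabla^g_eJ=\nabla_eJ=0$. Translations are therefore holomorphic.

Let $G$ be the group of holomorphic isometries of $\tilde M$ that act on $\mathbb R^k$ by translations. Then $G=\mathbb R^k\times G'$, with $G'\subset\mathrm{Isom}(N)$ compact.

The map $\pi_1(M)\to\mathrm{Isom}(\mathbb R^k)$ has finite kernel and crystallographic image. By Bieberbach's theorem, $\pi_1(M)$ is virtually abelian, and the normal subgroup $\Gamma=\pi_1(M)\cap G^0$ has finite index. By Bochner's theorem $Y$ has no nonzero Killing fields, so $G^0$ acts trivially on $Y$. Hence $\tilde M/\Gamma=Y\times X$ with $X=\tilde X/\Gamma$. This proves A(1).

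We claim that
$$\mathfrak t(X)=\mathfrak t(\tilde X),\quad\text{and this Lie algebra is abelian.}\tag{4.3}$$
The real parts of the elements of $\mathfrak t=\mathfrak t(\tilde X)$ are holomorphic Killing fields, because the torsion of $\nabla$ is skew. They have constant length, so they lie in $\operatorname{Lie}G$. They form a $G$-invariant subspace, hence an ideal.

For $Z,Z'\in\mathfrak t$, the bracket $[Z,Z']$ therefore lies in $\mathfrak t$. By (2.1) it equals $T(Z,Z')$, which is orthogonal to $\mathfrak t$. So the ideal is abelian. An abelian ideal in a Lie algebra of compact type is central. Thus $\Gamma\subset G^0$ fixes $\mathfrak t$ pointwise, proving (4.3).

In particular, the constant fields and forms on $\mathbb C^a$ descend to $X$. Theorem B, applied to $X$, now gives A(2). ∎

## 5. Harmonic forms

By conjugation and Hodge theory, $H^q(M,\mathcal O)$ is represented by the $(q,0)$-forms with $\partial\varphi=\partial^*\varphi=0$, where the adjoint is taken with respect to $d\mu$. We call these forms *harmonic*.

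On $(q,0)$-forms, let $e^i$ denote exterior multiplication by the dual frame, and let $\iota_i=(e^i)^*$ be contraction with $e_i$. Put
$$\tau^k=\tfrac12T^k_{ij}e^ie^j,\qquad\tau=\tau^k\iota_k,\qquad\delta=-\iota_jD_{\bar j}+\tau^*.$$
With braces denoting anticommutators,
$$\partial=e^iD_i+\tau,\qquad\partial^*=\delta-\iota_V,\qquad\{\iota_i,\tau\}=\hat A_i.$$
On forms, $\nabla_i=D_i+\hat A_i$ and $\nabla_{\bar i}=D_{\bar i}-\hat A_i^*$. For a $(1,0)$-field $Z$, let $D'Z$ be the endomorphism $e_i\mapsto D_iZ$. The formulas above give
$$\{\partial,\iota_Z\}=\nabla_Z+\widehat{D'Z}.\tag{5.1}$$

The next identity is a form of the Weitzenböck formula of Bismut [Bi] and Alexandrov–Ivanov [AI]. We prove it directly. In second derivatives, the frame index is differentiated with $D$.

**Lemma 5.1.** *Put $\mathcal B=\frac14B_{ik\bar j\bar l}\,e^ie^k\iota_l\iota_j$. Then*
$$2\{\partial,\delta\}=-(\nabla_{\bar i}\nabla_i+\nabla_i\nabla_{\bar i})+\hat{\mathcal R}+\hat C-\hat C^*+2\mathcal B.\tag{5.2}$$

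*Proof.* The operator $\Pi=R_{i\bar jk\bar l}\,e^ie^k\iota_l\iota_j$ is self-adjoint. By (2.2) and (2.4),
$$(D_{\bar j}\tau)\iota_j=-\Pi=e^j(D_j\tau^*),\qquad\mathcal B=\tau^m\tau^{m*}-\Pi .$$
On forms, $[D_i,D_{\bar j}]=-R_{i\bar jk\bar l}\,e^k\iota_l$. Three of the four terms of $\{\partial,\delta\}$ are therefore
$$\begin{aligned}
\{e^iD_i,-\iota_jD_{\bar j}\}&=-D_{\bar i}D_i+\hat C+\Pi,\\
\{e^iD_i,\tau^*\}&=\hat A_i^*D_i-\Pi,\\
\{\tau,-\iota_jD_{\bar j}\}&=-\hat A_jD_{\bar j}-(D_{\bar j}\hat A_j)-\Pi .
\end{aligned}$$
For the fourth term, the anticommutation relations give
$$\begin{aligned}
\{\tau,\tau^*\}&=\tau^m\tau^{m*}+e^l[\tau^{l*},\tau^k]\iota_k,\\
[\tau^{l*},\tau^k]&=\tfrac12T^k_{ij}\overline{T^l_{ij}}-T^k_{mi}\overline{T^l_{mj}}\,e^i\iota_j,\\
\hat A_m^*\hat A_m&=\hat Q'-T^k_{mi}\overline{T^l_{mj}}\,e^le^i\iota_j\iota_k .
\end{aligned}$$
So $\{\tau,\tau^*\}=\tau^m\tau^{m*}+\hat A_m^*\hat A_m-\frac12\hat Q'$. Adding the four terms,
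$$\{\partial,\delta\}=-\nabla_{\bar i}\nabla_i+\hat C-\tfrac12\hat Q'+\mathcal B .$$
Finally, by (2.2),
$$\begin{aligned}
\nabla_i\nabla_{\bar i}-\nabla_{\bar i}\nabla_i&=-\hat S-(D_i\hat A_i^*)-(D_{\bar i}\hat A_i)-[\hat A_i,\hat A_i^*]\\
&=\hat S-\hat C-\hat C^*-\hat Q+\hat Q'.
\end{aligned}$$
The last two displays give (5.2). ∎

For a $(q,0)$-form $\varphi$, define $P=P_\varphi\ge0$ by $\langle PZ,Z'\rangle=\langle\iota_Z\varphi,\iota_{Z'}\varphi\rangle$. Then
$$\langle\hat\Theta\varphi,\varphi\rangle=\operatorname{tr}(P\Theta)$$
for every endomorphism $\Theta$. The key step is the second assertion of the next proposition.

**Proposition 5.2.** *Let $g$ be almost strong with $\mathcal R\ge0$, and let $\varphi$ be a harmonic $(q,0)$-form. Assume that $q=1$ or that $g$ is pluriclosed. Then $\nabla\varphi=0$ and $\operatorname{tr}(P\mathcal R)=0$. Moreover, the image of $T$ is orthogonal to the image of $P$.*

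*Proof.* In either case $\mathcal B\varphi=0$. Harmonicity gives $\int\langle\{\partial,\delta\}\varphi,\varphi\rangle\,d\mu=0$. We also have
$$\Delta|\varphi|^2=|\nabla\varphi|^2+\operatorname{Re}\langle(\nabla_{\bar i}\nabla_i+\nabla_i\nabla_{\bar i})\varphi,\varphi\rangle .$$
Since $C-C^*$ is skew-Hermitian, (5.2) yields
$$\int\big(|\nabla\varphi|^2+\operatorname{tr}(P\mathcal R)\big)\,d\mu=0.$$
This proves the first assertion. It follows that $\nabla P=0$, that is,
$$D_iP=[A_i,P],\qquad D_{\bar i}P=[P,A_i^*].\tag{5.3}$$

For any $(1,0)$-field $Z$, harmonicity and (5.1) give $\int\operatorname{tr}(P\,D'Z)\,d\mu=0$. By (2.7) and (5.3),
$$\operatorname{div}(PZ)=\operatorname{tr}(P\,D'Z)+\operatorname{tr}(PA_Z)-\partial f(PZ).$$
The sum of the last two terms is tensorial in $Z$ and has integral zero for every $Z$. Hence
$$\gamma(Z):=\operatorname{tr}(PA_Z)=\partial f(PZ),\qquad\operatorname{div}(PZ)=\operatorname{tr}(P\,D'Z).\tag{5.4}$$

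Next, $\{\partial,\partial^*\}\varphi=0$ says that $\{\partial,\iota_V\}\varphi=\{\partial,\delta\}\varphi$. Pair this pointwise with $\varphi$. By (5.1), (5.2), (5.4) and the first assertion,
$$\operatorname{Re}\operatorname{div}(PV)=\operatorname{Re}\operatorname{tr}(P\,D'V)=0.\tag{5.5}$$

By (2.2) and (2.5), $D'(\bar t_je_j)=C-\sigma=\mathcal R-C^*$. Apply (5.4) to $Z=\bar t_je_j$ and integrate. This gives $\int\operatorname{tr}(PC^*)\,d\mu=0$, and so
$$\int\operatorname{tr}(PC)\,d\mu=0.\tag{5.6}$$

We now compute $\int D_{\bar j}\gamma_j\,d\mu$ in two ways. By (2.2) and (5.3),
$$D_{\bar j}\gamma_j=\operatorname{tr}\big(P(Q-Q'+C-S)\big)=\operatorname{tr}(PC)-\operatorname{tr}(PQ').$$
On the other hand, by (2.7) and (5.4),
$$\int D_{\bar j}\gamma_j\,d\mu=-\int\partial f(PV)\,d\mu=\int f\operatorname{div}(PV)\,d\mu .$$
This has real part zero by (5.5). With (5.6), we obtain
$$0=\int\operatorname{tr}(PQ')\,d\mu=\int\sum_m|P^{1/2}A_m|^2\,d\mu .$$
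Thus $PA_m=0$ for all $m$. ∎

**Corollary 5.3.** *If $g$ is almost strong and $\mathcal R\ge0$, the harmonic $(1,0)$-forms are exactly the forms $\langle\cdot,Z\rangle$ with $Z\in\mathfrak t(M)$. Each such $Z$ satisfies $Zf=\operatorname{div}Z=0$.*

*Proof.* If $\varphi=\langle\cdot,Z\rangle$ is harmonic, Proposition 5.2 says that $Z$ is parallel and orthogonal to the image of $T$. So $Z\in\mathfrak t(M)$.

Conversely, let $Z\in\mathfrak t(M)$. Then $\tau\varphi=0$ and $D_i\varphi=-\hat A_i\varphi=0$, so $\partial\varphi=0$. The real and imaginary parts of $Z$ generate holomorphic isometries. These preserve $f$, by its uniqueness and the compactness of $M$. So they preserve $\mu$, and $\partial^*\varphi=-\overline{\operatorname{div}Z}=0$. ∎

Applied to $X$, together with (4.3), this proves **A(3)**.

## 6. Proof of A(4)

**Proposition 6.1.** *Let $g$ be pluriclosed with $\mathcal R\ge0$. Put $P=\sum P_\varphi$, summed over a basis of the harmonic forms of each positive degree, and let $W=\operatorname{im}P$. On $\tilde M$, the bundle $W$ is contained in the span of $\mathcal K^{1,0}$ and $\mathfrak t(\tilde M)$.*

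*Proof.* By Proposition 5.2, $P$ and $W$ are $\nabla$-parallel, and the image of $T$ is orthogonal to $W$. Let $\mathcal W\subset TM$ be the real bundle underlying $W$.

*Step 1: $H(\mathcal W,\mathcal W,\cdot)=0$.* Take a frame adapted to $W$, and let $e_j,e_l\in W$. Differentiate $\langle T(\cdot,\cdot),e_l\rangle=0$ in the direction $\bar e_j$. Since $D_je_l\equiv T(e_j,e_l)$ modulo $W$, we get
$$D_{\bar j}T^l_{ik}=-T^m_{ik}\overline{T^m_{jl}} .$$
Now (2.4) gives $0=B_{ik\bar j\bar l}=-T^m_{ik}\overline{T^m_{jl}}$. Taking $(i,k)=(j,l)$ shows that $T(W,W)=0$. The claim follows from (2.1).

Consequently $\nabla_ww'=\nabla^g_ww'$ for sections $w,w'$ of $\mathcal W$. So $\mathcal W$ is integrable, with totally geodesic Kähler leaves.

*Step 2: the leaves are Ricci-flat.* Let $R'$ be the curvature of a leaf. Diagonalize $P$ on $W$, with eigenvalues $p_i>0$. The curvature commutes with $P$, so for each $k$ the component $R'_{i\bar jk\bar k}=R'_{k\bar ji\bar k}$ vanishes unless $p_i=p_k$. The curvature also annihilates the harmonic forms, so $\operatorname{tr}(PR'(e_i,\bar e_j))=0$. For fixed $i,j$ we obtain
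$$0=\sum_kp_kR'_{i\bar jk\bar k}=p_i\,\mathrm{Ric}'_{i\bar j}.$$

*Step 3: the transverse directions.* Call a local section $x$ of $\mathcal W^\perp$ *basic* if it lifts a vector field on a local leaf space. Then $[x,w]\in\mathcal W$ for all sections $w$ of $\mathcal W$. In
$$[x,w]=\nabla_xw-\nabla_wx-H(x,w,\cdot)^\sharp,$$
the last two terms lie in $\mathcal W^\perp$. Hence
$$\nabla_xw=[x,w].\tag{6.1}$$
The flow of $x$ therefore maps local leaves isometrically to local leaves. It preserves their Levi-Civita connections, which by (6.1) means that $R^\nabla(x,w)w'=0$.

For basic $x,y$, write $[x,y]=z+\xi$, with $z$ basic and $\xi\in\mathcal W$. Both $[x,y]$ and $z$ preserve the leafwise metric, so $\xi$ is Killing on each leaf. Also $g(\xi,w)=-H(x,y,w)$.

Expand $dH(w,w',x,y)=0$ by the invariant formula for $d$. By Step 1, only three terms remain:
$$0=wH(w',x,y)-w'H(w,x,y)-H([w,w'],x,y)=-d\xi^\flat(w,w').$$
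A closed Killing field is parallel. So $\xi$ is parallel on each leaf, and (6.1) gives
$$R^\nabla(x,y)w=[\xi,w]-\nabla_\xi w=-\nabla_w\xi=0 .$$

*Step 4: the flat part.* Let $\mathcal E_p\subset\mathcal W_p$ be the space of values of germs of parallel fields on the leaf through $p$. Ricci-flat metrics are real-analytic [DK]. For analytic connections, the local and restricted holonomy groups agree [KN, II.10]. Hence $\mathcal E$ restricts to a parallel subbundle on each leaf.

The flows of basic fields preserve $\mathcal E$. Transporting a local frame of $\mathcal E$ from one leaf, successively along the lifts of transverse coordinate fields, shows that $\mathcal E$ is a smooth subbundle. By (6.1) it is also preserved by $\nabla_x$.

So $\mathcal E$ is $\nabla$-parallel and $J$-invariant. It is flat: $R^\nabla(w,w')$ annihilates it by definition, and the other curvature components vanish by Step 3. On $\tilde M$, the bundle $\mathcal E^{1,0}$ is thus spanned by parallel fields. They are orthogonal to the image of $T$, so they belong to $\mathfrak t(\tilde M)$.

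Let $\mathcal W_1$ be the orthogonal complement of $\mathcal E$ in $\mathcal W$. It is $\nabla$-parallel and $J$-invariant. Every field $\xi$ of Step 3 lies in $\mathcal E$, so $H(\mathcal W_1,\mathcal W^\perp,\mathcal W^\perp)=0$. With Step 1, this shows that $\mathcal W_1$ annihilates $H$. So $\mathcal W_1$ is tangent to a Kähler factor, which is Ricci-flat by Step 2. Hence $\mathcal W_1\subset\mathcal K$. ∎

Apply the proposition to $X$. Its maximal Ricci-flat Kähler factor is $\mathbb C^a$. By (4.3), $W$ therefore lies in the span of $\mathfrak t(X)$.

Choose a unitary basis $Z_1,\dots,Z_r$ of $\mathfrak t(X)$, and put $\varphi^b=\langle\cdot,Z_b\rangle$. Every harmonic form is parallel and is annihilated by contraction with $W^\perp$. So it is a constant linear combination of the products $\varphi^{b_1}\wedge\dots\wedge\varphi^{b_q}$.

Conversely, these products are $\partial$-closed by Corollary 5.3. The $Z_b$ commute and are divergence-free. Hence, for every $(q-1,0)$-form $\chi$,
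$$\int\langle\partial\chi,\varphi^{b_1}\wedge\dots\wedge\varphi^{b_q}\rangle\,d\mu=\sum_j(-1)^{j-1}\int Z_{b_j}\big(\chi(Z_{b_1},\dots,Z_{b_{j-1}},Z_{b_{j+1}},\dots,Z_{b_q})\big)\,d\mu=0 .$$
So the products are harmonic. The harmonic forms are therefore exactly the exterior algebra on $\varphi^1,\dots,\varphi^r$. This completes the proof of Theorem A. ∎

## 7. Proofs of the corollaries

**C(a).** Suppose that $M$ dominates a projective manifold that is not rationally connected. Its maximal rationally connected quotient has a smooth projective model $M_0$ of dimension $p>0$. This model is not uniruled [GHS], so $K_{M_0}$ is pseudoeffective [BDPP].

Resolve $M\dashrightarrow M_0$ by blow-ups. Off a set of codimension at least two in $M$, the pullback of $K_{M_0}$ agrees with a line bundle $L$ on $M$. Plurisubharmonic weights and holomorphic sections extend across that set. So $L$ is pseudoeffective, and pullback of $p$-forms gives a nonzero map $L\to\Omega^p_M$. This contradicts Theorem B.

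**C(b).** By (4.2), $k=0$, so $\tilde M$ is compact. By Proposition 5.2, a harmonic form of positive degree is parallel and vanishes wherever $\mathcal R>0$. Hence $h^{0,q}=0$ for $q>0$, on both $M$ and $\tilde M$. Riemann–Roch gives
$$1=\chi(\tilde M,\mathcal O)=|\pi_1(M)|\,\chi(M,\mathcal O)=|\pi_1(M)|.$$

**D(a).** As in [IP, Theorem 4.10], the form $v$ is harmonic: $\partial v=0$ by (2.3), and $\partial^*v=0$ by (2.7). So $V\in\mathfrak t(M)$. For BHE metrics, this recovers the parallel field of [GJS, ABLS].

The trace of (2.5) reads $\operatorname{tr}Q=-2\operatorname{Re}D_i\bar t_i$. By (2.7),
$$\int\operatorname{tr}Q\,d\mu=2\int|v|^2\,d\mu .$$
Since $g$ is not Kähler, $v\ne0$. Moreover $v$ is not holomorphic, because $D_{\bar i}v_i=-|v|^2$. By Theorem B and Corollary 5.3, every holomorphic 1-form is harmonic. Therefore $h^{0,1}>h^{1,0}$.

**D(b).** Suppose $H^1(M,K_M)\ne0$. By Serre duality, $h^{0,n-1}\ne0$ on $M$, and hence on $Y\times X$. By A(4), $\dim Y+r\ge n-1$. We show that this inequality forces the stated splitting.

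If $r=\dim X$, then $T=0$, which is excluded. So $r=\dim X-1$. Work on $X$, and let $e_1$ span the orthogonal complement of $\mathfrak t(X)$. By (4.3), the only possibly nonzero torsion components are
$$T^1_{j1}=-T^1_{1j}=t_j\quad(j>1),$$
and $t_1=0$. Since $V\in\mathfrak t(X)$, we get $e_1f=0$. As $f$ is also $\mathfrak t(X)$-invariant, it is constant.

Thus $t=v$ is $\nabla$-parallel, and $H$ is a nonzero $\nabla$-parallel decomposable 3-form. Its support $\mathcal V$ has rank three. The difference $\nabla-\nabla^g$ takes values in $\mathfrak{so}(\mathcal V)$, so $\mathcal V$ is Levi-Civita parallel. Its complement is spanned by parallel fields.

The field $\theta^\sharp$ is Killing, so (2.6) gives $\mathrm{Ric}^g=\frac14H^2$. The three-dimensional factor is therefore Einstein with positive curvature, hence a round sphere.

**D(c).** A positive-dimensional $Y$ has complex dimension at least two. So for $n=3$, the only exception in (b) is $S^3\times\mathbb R^3$. Outside this case, the proof of (b) gives $\dim Y+r\le1$, and (a) gives $r>a$. Thus $Y$ is a point, $r=1$ and $a=0$.

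On $M$ we therefore have $h^{0,1}=1$, $h^{0,2}=h^{0,3}=0$, and $h^{p,0}=0$ for $p>0$. The field $V$ has no zeros, so
$$0=\chi_{\rm top}(M)=2\chi(\mathcal O)-2\chi(\Omega^1)=2(h^{1,1}-h^{1,2}).$$
Serre duality gives the remaining equalities. ∎

## References

[ABLS] V. Apostolov, G. Barbaro, K.-H. Lee, J. Streets, *Rigidity results for non-Kähler Calabi–Yau geometries on threefolds*, arXiv:2408.09648.

[AI] B. Alexandrov, S. Ivanov, *Vanishing theorems on Hermitian manifolds*, arXiv:math/9901090.

[ALL] V. Apostolov, A. Lahdili, K.-H. Lee, *Pluriclosed 3-folds with vanishing Bismut Ricci form: general theory in the quasi-regular case*, arXiv:2601.04937.

[BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. 22 (2013).

[Be] A. Beauville, *Variétés kählériennes dont la première classe de Chern est nulle*, J. Differential Geom. 18 (1983).

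[Bi] J.-M. Bismut, *A local index theorem for non-Kähler manifolds*, Math. Ann. 284 (1989).

[BPT] G. Barbaro, F. Pediconi, N. Tardini, *Pluriclosed manifolds with parallel Bismut torsion*, arXiv:2406.07039.

[CDP] F. Campana, J.-P. Demailly, T. Peternell, *Rationally connected manifolds and semipositivity of the Ricci curvature*, in *Recent Advances in Algebraic Geometry*, Cambridge, 2015.

[CG] J. Cheeger, D. Gromoll, *The splitting theorem for manifolds of nonnegative Ricci curvature*, J. Differential Geom. 6 (1971).

[DK] D. DeTurck, J. Kazdan, *Some regularity theorems in Riemannian geometry*, Ann. Sci. École Norm. Sup. 14 (1981).

[Ga] P. Gauduchon, *Le théorème de l'excentricité nulle*, C. R. Acad. Sci. Paris 285 (1977).

[GHS] T. Graber, J. Harris, J. Starr, *Families of rationally connected varieties*, J. Amer. Math. Soc. 16 (2003).

[GJS] M. Garcia-Fernandez, J. Jordan, J. Streets, *Non-Kähler Calabi–Yau geometry and pluriclosed flow*, arXiv:2106.13716.

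[IP] S. Ivanov, G. Papadopoulos, *Vanishing theorems and string backgrounds*, arXiv:math/0010038.

[IP2] S. Ivanov, G. Papadopoulos, *Vanishing theorems on (ℓ|k)-strong Kähler manifolds with torsion*, arXiv:1202.6470.

[KN] S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry*, vol. I, Interscience, 1963.

[Li] A. Lichnerowicz, *Variétés riemanniennes à tenseur C non négatif*, C. R. Acad. Sci. Paris 271 (1970).

[LY] K. Liu, X. Yang, *Geometry of Hermitian manifolds*, arXiv:1011.0207.

[Ol] Y. Ollivier, *Ricci curvature of Markov chains on metric spaces*, J. Funct. Anal. 256 (2009).

[Om] H. Omori, *Isometric immersions of Riemannian manifolds*, J. Math. Soc. Japan 19 (1967).

[PR] F. Podestà, A. Raffero, *New inhomogeneous Bismut Hermitian-Einstein threefolds with large symmetry group*, arXiv:2610.37102.

[St] J. Streets, *Topology of low-dimensional generalized Ricci solitons and string backgrounds*, arXiv:2608.25829.

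[Ya] X. Yang, *Scalar curvature on compact complex manifolds*, arXiv:1705.02672.

[Ye] Y. Ye, *Bismut Einstein metrics on compact complex manifolds*, arXiv:2212.04060.
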